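\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Hz}{{H^o}}
\newcommand{\Had}{{\bar H}}
\newcommand{\tW}{{\tilde W}}
\newcommand{\mk}{\Bbbk}
\newcommand{\mP}{\mathbb P}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\gog}{\mathfrak g}
\newcommand{\gol}{\mathfrak l}
\newcommand{\gom}{\mathfrak m}
\newcommand{\gos}{\mathfrak s}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\lGIT}{\backslash\!\backslash}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[lem]{Remark}

\title[Quotients of complete symmetric varieties]{Quotients of complete symmetric varieties via the Hilbert--Mumford criterion}
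\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
Let $\mk$ be an algebraically closed field with $\operatorname{char}\mk\neq 2$, and let $\sigma$ be an involution of a simply connected semisimple group $G$ over $\mk$. Write $\Hz=G^\sigma$ and consider a symmetric variety $G/H$, where $H$ is a possibly non reduced subgroup containing $\Hz$ as a normal subgroup (precise definitions are in Section \ref{sec:prel}).

The purpose of this paper is to give a short proof of the theorem of De Concini, Kannan and Maffei on the quotient by $H$ of a projective completion of $G/H$.

The prototype is the restriction theorem of Chevalley, which Kostant and Rallis \cite{KoRa} extended to the tangent space of a symmetric variety. For the variety itself, Richardson \cite{Rich} identified $H\lGIT G/H$ with $\tW\backslash S_H$. Here $S_H$ is the orbit of the base point under a maximal anisotropic torus $S$, and $\tW$ is the restricted Weyl group.

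Now let $Y$ be a normal projective embedding of $G/H$ and let $Y_S$ be the closure of $S_H$. De Concini, Kannan and Maffei \cite[Theorem 4.1]{DKM} proved that $K\lGIT_\calL Y\simeq \tW\backslash Y_S$ for every ample spherical line bundle $\calL$ and every $K$ between $\Hz$ and $H$. They first compute the invariants in the Cox ring of the wonderful compactification and recover Richardson's theorem. They then use the description of sections on smooth toroidal embeddings in characteristic zero, reach positive characteristic through models over $\mathbb Z[1/2]$, and reach a general $Y$ through an equivariant resolution. For the wonderful compactification of an adjoint group, He and Starr \cite{HS} gave another proof, based on Lusztig's $G$ stable pieces, on Steinberg's restriction theorem and on Zariski's Main Theorem.

We prove the general statement (Theorem \ref{teo:GIT}) by one argument valid in every characteristic other than $2$. It needs no theory of embeddings, and Richardson's restriction theorem is a consequence rather than an ingredient. The main point is that all of $Y_S$ is semistable (Proposition \ref{prp:ss}). This follows from the Hilbert--Mumford criterion, by comparing the weight of a one parameter subgroup $\lambda$ with that of $\sigma\lambda$. A $\tW$ invariant section on $Y_S$ is therefore integral over the invariant sections on $Y$. It also extends to an invariant rational section, which satisfies the same equation and so has no poles.

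The plan of combining finiteness, birationality and normality is a classical one; see Luna and Richardson \cite{LR}, and \cite{BGM} for positive characteristic. There finiteness comes from Luna's theorem \cite{Luna} on the fixed locus of a subgroup. That theorem does not apply directly here, because $Y_S$ need not be a component of the fixed locus of $Z_\Hz(S)$: for $G=SL(2)$ this group is the center. Section \ref{sec:ss} supplies the substitute, and is the contribution of this paper. The passage to the centralizer of a torus made there is an idea of Luna and of Kempf \cite{Kempf}. The lemmas of Sections \ref{sec:prel} and \ref{sec:GIT} are essentially known from \cite{Vust,Rich}, and we include their proofs. The further results of \cite{DKM} on orbits in smooth toroidal embeddings are not considered.

\section{Preliminaries}\label{sec:prel}

Here we fix the setting, which is that of \cite{DKM}, and list the standard facts to be used.

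Let $Z$ be the scheme theoretic center of $G$ and put $\delta(g)=\sigma(g)^{-1}g$. The subgroup scheme $\Had=\delta^{-1}(Z)$ is the preimage of the fixed subgroup of $\sigma$ in $G/Z$. We fix subgroup schemes
$$\Hz\subset K\subset H\subset\Had .$$
The group $\Hz=G^\sigma$ is smooth, connected and reductive. The map $\delta:\Had\to Z$ is a homomorphism with kernel $\Hz$, so $\Hz$ is normal in $H$ and $H/\Hz$ is finite.

A torus is \emph{anisotropic} if $\sigma$ acts on it by inversion. We fix one of maximal dimension, $S$, and set
$$M=Z_G(S),\qquad \tW=N_\Hz(S)/Z_\Hz(S),\qquad D=H\cap S,\qquad S_H=S/D,$$
the intersection being scheme theoretic.

\subsection{One parameter subgroups}
A one parameter subgroup $\lambda$ of a connected reductive group $L$ defines the parabolic subgroup
$$P_L(\lambda)=\{g\in L : \lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\text{ exists}\}.$$
Let $V$ be a finite dimensional $L$ module. For $0\neq y\in V$ let $m(y,\lambda)$ be the smallest weight of $\lambda$ which occurs in $y$. The sum $V_{\geq a}$ of the weight spaces of weight at least $a$ is stable under $P_L(\lambda)$. Hence
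\begin{equation}\label{eq:m}
m(y,g\lambda g^{-1})=m(g^{-1}y,\lambda),\qquad m(py,\lambda)=m(y,\lambda)
\end{equation}
for $g\in L$ and $p\in P_L(\lambda)$.

The \emph{Hilbert--Mumford criterion} holds in every characteristic \cite[Chapter 4]{Newstead}. It says that if $m(y,\lambda)\leq0$ for all one parameter subgroups $\lambda$ of $L$, then some $L$ invariant form of positive degree on $V$ does not vanish at $y$.

\subsection{Involutions}
Let $L$ be a $\sigma$ stable connected reductive subgroup of $G$. We need three facts.
\begin{enumerate}[\indent a)]
\item $L^\sigma$ is smooth with Lie algebra $\gol^\sigma$ \cite[\S5.4]{Springer}.
\item Every parabolic subgroup of $L$ contains a $\sigma$ stable maximal torus of $L$ \cite[Lemma 2.4]{HW}.
\item $M=M^\sigma S$ \cite[\S1]{Vust}. Hence, comparing dimensions, $\gom=\gom^\sigma\oplus\gos$.
\end{enumerate}
One parameter subgroups of a torus will be written additively.

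\begin{lem}\label{lem:dense}
If $\nu$ is a one parameter subgroup of $L$ with $\sigma\nu=-\nu$, then $P_L(\nu)L^\sigma$ and $L^\sigma P_L(\nu)$ are dense in $L$.
\end{lem}

\begin{proof}
If $x\in\gol$ has negative weight under $\nu$, then $\sigma x$ has positive weight, and $x=(x+\sigma x)-\sigma x$. Thus $\gol=\gol^\sigma+\Lie P_L(\nu)$, and both multiplication maps have surjective differential at the identity.
\end{proof}

The next lemma (compare \cite[Proposition 7]{Vust}) serves only to pass from $\Hz$ to $H$.

\begin{lem}\label{lem:HD}
$H=\Hz D$ as group schemes. In particular, in an $H$ module, a vector fixed by $\Hz$ and by $D$ is fixed by $H$.
\end{lem}

\begin{proof}
Choose a one parameter subgroup $\nu$ of $S$ with centralizer $M$, and let $U$ be the unipotent radical of $P_G(\nu)$. By c) and Lemma \ref{lem:dense}, $\Hz SU$ is dense in $G$. Since $\delta(hsu)=\sigma(u)^{-1}s^2u$ on this set, $\delta$ factors through the closure $X$ of $\sigma(U)SU$. The product map $\sigma(U)\times M\times U\to G$ is an open immersion, so $X\cap M=S$ as schemes. As $Z\subset M$, it follows that $\delta$ maps $H$ into $S$.

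Let $h$ be a point of $H$ with values in a $\mk$ algebra. After a faithfully flat extension we can write $\delta(h)=s^2=\delta(s)$ with $s$ a point of $S$. Then $hs^{-1}$ is fixed by $\sigma$, and so $s$ is a point of $D$.
\end{proof}

\subsection{Embeddings and line bundles}\label{ssec:bundles}
An \emph{embedding} of $G/H$ is a normal irreducible $G$ variety $Y$ containing $G/H$ as an open orbit. We write $y_0$ for its base point and $Y_S$ for the closure of $Sy_0\simeq S_H$. The group $N_\Hz(S)$ acts on $Y_S$ through $\tW$.

Since $G$ is semisimple and simply connected, a line bundle $\calL$ on $Y$ has a unique $G$ linearization. It is called \emph{spherical} if its pull back to $G/\Hz$ is trivial. Invertible functions on $G$ are constant, so this means that $\Hz$ acts trivially on the fiber $\calL_{y_0}$. In that case $H$ acts trivially on the fiber of some positive power of $\calL$, because $H/\Hz$ is finite.

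Suppose that $H$ acts trivially on $\calL_{y_0}$, and choose $0\neq e\in\calL_{y_0}$. To a section $f$ of $\calL^n$ we associate the function $g\mapsto f(gy_0)/(ge)^n$. This gives identifications
\begin{equation}\label{eq:functions}
\Gamma(G/H,\calL^n)=\mk[G]^H,\qquad \Gamma(S_H,\calL^n)=\mk[S]^D,
\end{equation}
where invariants are taken under right translations. They are compatible with products and with restriction. The action of $G$ on the first space becomes left translation. The action of $N_\Hz(S)$ on the second becomes conjugation, and so factors through $\tW$.

\section{Semistability of the torus closure}\label{sec:ss}

In this section $V$ is any finite dimensional $G$ module. We first prove an inequality along the orbit of a vector fixed by a symmetric subgroup, and then carry it to the boundary.

\begin{lem}\label{lem:ineq}
Let $L$ be a $\sigma$ stable connected reductive subgroup of $G$ and let $0\neq u\in V$ be fixed by $L^\sigma$. For every $y\in Lu$ and every one parameter subgroup $\lambda$ of $L$,
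$$m(y,\lambda)+m(y,\sigma\lambda)\leq0 .$$
\end{lem}

\begin{proof}
Let $E$ be the span of $Lu$, let $d=\dim E$, and let $\chi$ be the character of $L$ given by the determinant on $E$. It is enough to show that
\begin{equation}\label{eq:det}
2d\,m(y,\lambda)\leq\langle\chi,\lambda\rangle-\langle\chi,\sigma\lambda\rangle ,
\end{equation}
since the right hand side changes sign when $\lambda$ is replaced by $\sigma\lambda$.

The right hand side depends only on the conjugacy class of $\lambda$ in $L$. By \eqref{eq:m} we may therefore assume that $y=u$, and we may still conjugate $\lambda$ by an element of $P_L(\lambda)$. The maximal tori of $P_L(\lambda)$ are conjugate, so by b) we may assume that $\lambda$ lies in a $\sigma$ stable torus.

Put $\nu=\lambda-\sigma\lambda$. Then $2\lambda=\nu+(\lambda+\sigma\lambda)$, and $\lambda+\sigma\lambda$ fixes $u$ because it lies in $L^\sigma$. Hence $m(u,\nu)=2m(u,\lambda)$. By Lemma \ref{lem:dense} the space $E$ is spanned by $P_L(\nu)u$, so every weight of $\nu$ on $E$ is at least $m(u,\nu)$. Adding these $d$ weights we get $\langle\chi,\nu\rangle\geq d\,m(u,\nu)$, which is \eqref{eq:det}.
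\end{proof}

\begin{prp}\label{prp:ss}
Let $0\neq v\in V$ be fixed by $\Hz$. Then every point in the closure of $S[v]$ in $\mP(V)$ is semistable for $\Hz$.
\end{prp}

\begin{proof}
As for any orbit of a torus, a point of the closure has the form $s\cdot\lim_{t\to0}\eta(t)[v]$, with $s\in S$ and $\eta$ a one parameter subgroup of $S$. So it is represented by $y=su$, where $u$ is the component of $v$ of lowest weight under $\eta$. In particular $y$ is an eigenvector of $\eta$. The centralizer $L$ of $\eta$ in $G$ is connected, reductive and $\sigma$ stable, and it contains $S$. The group $L^\sigma$ fixes $v$ and commutes with $\eta$, so it fixes $u$. Thus Lemma \ref{lem:ineq} applies to $L$, $u$ and $y$.

Suppose that $m(y,\lambda)>0$ for some one parameter subgroup $\lambda$ of $\Hz$. As $\sigma\lambda=\lambda$, the group $P=P_G(\lambda)$ is $\sigma$ stable. For $g\in G$ put $\lambda_g=g\lambda g^{-1}$ and
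$$F(g)=m(y,\lambda_g)+m(y,\sigma\lambda_g)=m(g^{-1}y,\lambda)+m(\sigma(g)^{-1}y,\lambda).$$
By \eqref{eq:m}, $F$ is a function on $G/P$. Consider the set
$$C=\{gP\in G/P: F(g)>0\}.$$
It is not empty, since $F(1)=2m(y,\lambda)$. It is closed, being the union, over the finitely many pairs of weights $a,b$ of $\lambda$ with $a+b>0$, of the sets where $g^{-1}y\in V_{\geq a}$ and $\sigma(g)^{-1}y\in V_{\geq b}$. It is stable under $\eta$, since $\eta(t)$ and $\sigma(\eta(t))=\eta(t)^{-1}$ both multiply $y$ by scalars.

As $G/P$ is complete, $\eta$ has a fixed point $gP$ in $C$. Then $g^{-1}\eta g$ lies in $P$. After multiplying $g$ on the right by an element of $P$, we may assume that $g^{-1}\eta g$ and $\lambda$ lie in the same maximal torus of $P$. Now $\lambda_g$ commutes with $\eta$, so it lies in $L$, and Lemma \ref{lem:ineq} gives $F(g)\leq0$. This contradicts $gP\in C$. The Hilbert--Mumford criterion concludes the proof.
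\end{proof}

\section{The quotient of a projective embedding}\label{sec:GIT}

For an ample line bundle $\calL$ on a projective embedding $Y$, the quotient by $K$ of the set of semistable points is
$$K\lGIT_\calL Y=\Proj\bigoplus_{n\geq0}\Gamma(Y,\calL^n)^K .$$

\begin{teo}[De Concini, Kannan and Maffei \cite{DKM}]\label{teo:GIT}
Let $Y$ be a projective embedding of $G/H$, let $\calL$ be an ample spherical line bundle on $Y$, and let $\Hz\subset K\subset H$. Then all points of $Y_S$ are semistable, and the inclusion of $Y_S$ in $Y$ gives an isomorphism of varieties
$$\tW\backslash Y_S\simeq K\lGIT_\calL Y .$$
\end{teo}

We first extend invariant functions from $S$ to an open subset of $G$, and then use Proposition \ref{prp:ss} to exclude poles.

\subsection{Extension of invariants to an open set}
Let $\gog=\gom\oplus\bigoplus_{\beta}\gog_\beta$ be the decomposition under $S$, where $\beta$ runs over the non zero weights. Note that $\sigma\gog_\beta=\gog_{-\beta}$. Let $S'$ be the dense open set of those $s\in S$ with $\beta(s)^2\neq1$ for all $\beta$, and put $G'=\Hz S'\Hz$.

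\begin{lem}\label{lem:ext}
The set $G'$ is open in $G$. Moreover, let $\varphi\in\mk[S]^D$ be $\tW$ invariant.
\begin{enumerate}[\indent i)]
\item There is a regular function $f$ on $G'$ with $f(hsh')=\varphi(s)$ for all $h,h'\in\Hz$ and $s\in S'$.
\item If $f$ extends to a regular function on $G$, then this function is invariant under left and right translations by $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q=\Hz\times S'\times\Hz$ and let $\mu:Q\to G$ be the product map. The image of its differential at $(1,s,1)$, translated to the identity, is
$$\Ad(s^{-1})\gog^\sigma+\gos+\gog^\sigma .$$
This space contains $\gom$ by c). For $x\in\gog_\beta$ it contains $x+\sigma x$ and $\beta(s)^{-1}x+\beta(s)\sigma x$, hence also $x$. So it equals $\gog$. By equivariance $\mu$ is smooth, and its image $G'$ is open.

$i)$ We check that the function $(h,s,h')\mapsto\varphi(s)$ is constant on the fibers of $\mu$. Suppose that $s_1=hsh'$ with $s,s_1\in S'$ and $h,h'\in\Hz$. Applying $\delta$ we get $s_1^2=h'^{-1}s^2h'$. The centralizers of $s^2$ and of $s_1^2$ in $\gog$ equal $\gom$, so their connected centralizers in $G$ equal $M$. Hence $h'$ normalizes $M$. Then $h'^{-1}Sh'$ is an anisotropic torus commuting with $S$, and by maximality it equals $S$. Finally $s_1=(hh')(h'^{-1}sh')$ shows that $hh'\in \Hz\cap S\subset D$. Thus $\varphi(s_1)=\varphi(s)$.

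Since $\mu$ is smooth, $Q\times_{G'}Q$ is reduced, so the two pull backs of our function to it coincide. By faithfully flat descent the function comes from $G'$.

$ii)$ As $\Hz$ is normal in $H$, the group scheme $D\times D$ acts on $\mk[G]^{\Hz\times\Hz}$. Restriction from this ring to $\mk[S]$ is $D\times D$ equivariant, and it is injective because $G'$ is dense. It sends $f$ to $\varphi$, which is $D\times D$ invariant since $S$ is commutative. So $f$ is $D\times D$ invariant, and we apply Lemma \ref{lem:HD}.
\end{proof}

\subsection{Invariant sections}

\begin{prp}\label{prp:sections}
Let $Y$ be a projective embedding of $G/H$. Let $\calL$ be a line bundle on $Y$, generated by global sections, such that $H$ acts trivially on $\calL_{y_0}$. Then restriction is an isomorphism
$$\Gamma(Y,\calL)^K\simeq\Gamma(Y_S,\calL)^\tW .$$
\end{prp}

\begin{proof}
We regard sections as functions by means of \eqref{eq:functions}. An element of $\Gamma(Y,\calL)^K$ is invariant under $\Hz$ on both sides, so injectivity follows from the density of $G'$.

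Let $V=\Gamma(Y,\calL)^*$. The equivariant morphism $Y\to\mP(V)$ sends $y_0$ to the class of an $\Hz$ fixed vector $v$, and it sends $Y_S$ into the closure of $S[v]$. By Proposition \ref{prp:ss} there are $d>0$ and sections $a_0,\dots,a_r\in\Gamma(Y,\calL^d)^\Hz$ with no common zero on $Y_S$. They define a morphism $\pi:Y_S\to\mP^r$ with $\pi^*\calO(1)=\calL^d$. By the projection formula,
$$\bigoplus_{n\geq0}\Gamma(Y_S,\calL^n)=\bigoplus_{i=0}^{d-1}\ \bigoplus_{j\geq0}\Gamma\big(\mP^r,(\pi_*\calL^i)(j)\big).$$
The sheaves $\pi_*\calL^i$ are coherent, so by Serre's finiteness theorem this ring is a finitely generated module over $\mk[a_0,\dots,a_r]$.

Now let $\varphi\in\Gamma(Y_S,\calL)^\tW$. Taking the homogeneous part of degree $q$ in an equation of integral dependence of degree $q$, we find $c_i\in\Gamma(Y,\calL^i)^\Hz$ such that $\varphi^q+c_1\varphi^{q-1}+\dots+c_q=0$ on $Y_S$. Let $f$ be the function on $G'$ given by Lemma \ref{lem:ext}. Both $f$ and the $c_i$ are invariant under $\Hz$ on both sides, so
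\begin{equation}\label{eq:int}
f^q+c_1f^{q-1}+\dots+c_q=0
\end{equation}
on $G'$. Since $G$ is normal, $f$ is regular on $G$. By Lemma \ref{lem:ext} $ii)$ it is an $H$ invariant section of $\calL$ on $G/H$. Since $Y$ is normal, equation \eqref{eq:int}, read in local trivializations of $\calL$, shows that this section is regular on $Y$. It is $K$ invariant and it restricts to $\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:GIT}}
Replacing $\calL$ by a positive power changes neither the semistable points nor the quotient. By Section \ref{ssec:bundles} we may thus assume that $\calL$ is very ample and that $H$ acts trivially on $\calL_{y_0}$. Proposition \ref{prp:sections}, applied to all the powers of $\calL$, shows that restriction is an isomorphism of graded rings
\begin{equation}\label{eq:rings}
\bigoplus_{n\geq0}\Gamma(Y,\calL^n)^K\simeq\bigoplus_{n\geq0}\Gamma(Y_S,\calL^n)^\tW .
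\end{equation}
The group $\tW$ is finite and $\calL$ is ample on $Y_S$. So the elements of positive degree of the ring on the right have no common zero on $Y_S$, and its $\Proj$ is $\tW\backslash Y_S$. The $\Proj$ of the ring on the left is $K\lGIT_\calL Y$. \hfill$\Box$

\begin{oss}
Richardson's isomorphism $\mk[G/H]^K\simeq\mk[S_H]^\tW$ follows. Embed the affine variety $G/H$ as a closed orbit in a $G$ module $V$. Let $Y$ be the normalization of its closure in $\mP(V\oplus\mk)$ and let $\calL$ be the pull back of $\calO(1)$. The last coordinate is a $G$ invariant section $z$ of $\calL$, which is non zero exactly on $G/H$. Moreover $Y_S\cap G/H=S_H$, because the preimage of $S_H$ in $G$ is the closed set $S\Hz=\{g: g\sigma(g)^{-1}\in S\}$. It remains to invert $z$ in \eqref{eq:rings} and to take the parts of degree zero.
\end{oss}

\end{document}
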